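\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qv}{\mathbb Q(v)}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\U}{\mathbf U}
\newcommand{\K}{\mathbf K}
\newcommand{\E}{\mathbf e}
\newcommand{\F}{\mathbf f}
\newcommand{\bt}{\mathbf t}
\newcommand{\M}{\mathcal M}
\newcommand{\Ob}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\txi}{\tilde\Xi}
\newcommand{\ro}{\operatorname{ro}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
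\newcommand{\im}{\operatorname{im}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\qn}[1]{\llbracket #1\rrbracket}
\newcommand{\qc}[1]{\langle #1\rangle}

\title[Isotropic flags and Hall numbers]{Isotropic Flags, Hall Numbers, and the Stabilization of Schur Algebras of Type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bao, Kujawa, Li and Wang proved that the convolution algebras of isotropic flags stabilize to the modified coideal algebras $\dot\U^\jmath$ and $\dot\U^\imath$. We give a short proof of their theorem, including the integral forms and the monomial and canonical bases. A pair of isotropic flags determines a representation of a quiver of type $A$, and the flags lying between the two correspond to its subrepresentations. Together with one count of lines, this replaces the multiplication formulas for divided powers, the formula for orbit dimensions, and the basis theorem for quantum symmetric pairs.
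\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Beilinson, Lusztig and MacPherson \cite{BLM} recovered the modified quantum group of $\mathfrak{gl}(N)$ from convolution algebras of $N$-step flags, by letting the ambient dimension grow. The corresponding problem for isotropic flags was solved by Bao, Kujawa, Li and Wang \cite{BKLW}. Their main theorem says that two families of Schur algebras, $\bS^\jmath_d$ and $\bS^\imath_d$, stabilize to $\Z[v,v^{-1}]$-algebras $\K^\jmath$ and $\K^\imath$ with monomial and canonical bases, and that
\[
\dot\U^\jmath\cong\Qv\otimes\K^\jmath,\qquad \dot\U^\imath\cong\Qv\otimes\K^\imath .
\]
Here $\U^\jmath$ and $\U^\imath$ are the coideal algebras in the Schur duality of Bao and Wang \cite{BW}. The second isomorphism is proved in an appendix to \cite{BKLW} by Bao, Li and Wang.

That proof rests on closed formulas for the dimensions of orbits and for multiplication by divided powers. It also uses the basis theorem of Letzter and Kolb \cite{Le02,K14} and the type $A$ theorem of \cite{BLM}. Lai and Luo \cite{LL} later carried out the construction inside Hecke algebras with unequal parameters. Du and Wu \cite{DW1,DW2} used the formulas and the triangular relation of \cite{BKLW} to realize the unmodified algebras inside a product of Schur algebras. All the proofs known to us go through such formulas, which suggests a question:

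\smallskip
(Q). Can the theorem be read off from the geometry of flags directly?

\subsection{}
We show that it can. To isotropic flags $V,V'$ attach the representation
\[
M(V,V')=\big(V'_i/(V_i\cap V'_i)\big)_{1\le i<N}
\]
of the quiver $1\to2\to\dots\to N-1$. Its dimension satisfies a triangle inequality. The key observation, Lemma~\ref{lem:key}, is that the isotropic flags $V'$ giving equality for fixed $V,V''$ correspond exactly to the subrepresentations of $M(V,V'')$. The leading structure constants of the Schur algebra of type $B$ are therefore Hall numbers of type $A$.

This yields the monomial basis and its normalization. It also yields the defining relations up to one scalar each, and the scalars are found by acting on constant functions. Integrality of the limit follows from a linear recurrence, and injectivity from a count of generators.

\subsection{}
Section~\ref{sec:conv} sets up the convolution algebras and proves the key lemma. In Section~\ref{sec:struct} we describe the subalgebra of the product of all the Schur algebras generated by the Chevalley elements. In Section~\ref{sec:K} we identify it with $\U^\jmath$ and deduce the main theorem for $\K^\jmath$ (Theorems~\ref{thm:main} and~\ref{thm:CB}). Section~\ref{sec:i} obtains the theorem for $\K^\imath$ by cutting with an idempotent. Section~\ref{sec:dual} derives the geometric Schur duality.

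No result of \cite{BKLW,DW1,DW2} is used. We assume the standard facts on flag varieties and Hecke algebras listed in \S\ref{ss:schur}, the PBW theorem in type $A$, and Lusztig's lemma on bar-invariant bases. We do not rederive the closed formulas for divided powers or the inner product of \cite{BKLW}, since the theorem does not involve them.

\subsection{}
Several of the ideas have earlier sources. Working in a product of Schur algebras goes back to \cite[\S5]{BLM}, and Theorems~\ref{thm:UV} and~\ref{thm:UVi} are in substance the realizations of Du and Wu. The monomials are those of \cite{BKLW}, and Lemma~\ref{lem:step} sorts lines as in \cite[\S3]{BLM}. The Serre relations among Hall numbers are due to Ringel \cite{Ri}, and triangularity arguments for monomials are familiar from \cite{Lu90}. In type $A$, Hall algebras are known to describe \emph{nested} pairs of flags \cite{Lu99,VV,JS}. The filtration of a coideal algebra by word length is Letzter's \cite{Le02}, and a Hall-theoretic counterpart appears in work of Lu and Wang \cite{LuW}. Lemma~\ref{lem:int} is a form of a known property of quantum integer-valued polynomials \cite{HH,Ch}. We have not found Lemma~\ref{lem:key}, or this use of it, in the literature.

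\smallskip
Notations: $\A=\Z[v,v^{-1}]$, $\qn a=(v^a-v^{-a})/(v-v^{-1})$ and $\qc a=v^a+v^{-a}$. The dimension of a vector space $U$ is $|U|$.

\section{Convolution algebras and representations of a quiver}\label{sec:conv}

In this section we recall the Schur algebras and relate their leading structure constants to Hall numbers.

\subsection{The Schur algebras}\label{ss:schur}
Fix $n\ge1$ and put $N=2n+1$. For $d\ge0$ and $q$ odd, put $D=2d+1$ and equip $\Fq^D$ with a nondegenerate symmetric form. Let $X_d$ be the set of flags $0=V_0\subseteq\dots\subseteq V_N=\Fq^D$ with $V_{N-i}=V_i^\perp$. The type $(|V_i/V_{i-1}|)_i$ of a flag lies in
\[
\Lambda=\{\la\in\Z^N\mid \la_i=\la_{N+1-i},\ \la_{n+1}\text{ odd}\}.
\]
We identify $\la$ with a diagonal matrix, and $\la\gg0$ means that all $\la_i$ are large. Put
\[
E^\theta_{ij}=E_{ij}+E_{N+1-i,N+1-j},\qquad \alpha_h=E^\theta_{hh}-E^\theta_{h+1,h+1}\quad(1\le h<N).
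\]
Then $\alpha_1,\dots,\alpha_n$ are linearly independent and $\alpha_{N-h}=-\alpha_h$.

Let $\txi$ be the set of integer $N\times N$ matrices with $a_{ij}=a_{N+1-i,N+1-j}$, with $a_{ij}\ge0$ for $i\ne j$, and with $a_{n+1,n+1}$ odd. Let $\Xi$ consist of those with no negative entry, and $\Xi_d\subset\Xi$ of those with entry sum $D$. A pair $(V,V')$ has the matrix $A\in\Xi_d$ defined by $|V_i\cap V'_j|=\sum_{r\le i,\,s\le j}a_{rs}$. The row and column sum vectors $\ro A$ and $\co A$ are the types of $V$ and $V'$.

We use three standard facts; see \cite{G97,LW}.
\begin{enumerate}
\item Two flags are split by a common hyperbolic basis (Bruhat decomposition), and $a_{ij}$ counts the basis vectors entering $V$ at step $i$ and $V'$ at step $j$. Thus $\Xi_d$ indexes the orbits $\Ob_A$ of $SO(D)$, or equally of $O(D)$, on pairs of flags.
\item The characteristic functions $e_A$ of the orbits convolve with structure constants polynomial in $q$. Putting $q=v^2$ defines the $\A$-algebra $\bS^\jmath_d$. Its standard basis is $[A]=v^{-\ell(A)}e_A$, where $\ell(A)$ is the dimension over $\overline{\mathbb F}_q$ of $\{V'\mid(V,V')\in\Ob_A\}$.
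\item There is a ring involution of $\bS^\jmath_d$ with $\bar v=v^{-1}$, and a bar-invariant Kazhdan--Lusztig basis $\{A\}_d\in[A]+\sum_Bv^{-1}\Z[v^{-1}][B]$, where $\Ob_B$ runs over the boundary of $\Ob_A$. In particular $[A]$ is bar-invariant when $\Ob_A$ is closed.
\end{enumerate}
The third fact is needed only for canonical bases. These data depend only on the Hecke algebra of $B_d=C_d$, so symplectic flags give the same based algebras.

We work in $\bS=\prod_{d\ge0}\Qv\otimes\bS^\jmath_d$, whose elements are functions on $\Xi$. Identities in $\bS$ may be checked by counting over the fields $\Fq$. We set $[A]=0$ in $\bS$ for $A\in\txi\setminus\Xi$, and write $1_\la=[\la]$.

\subsection{Regular functions}
Let $R=\Qv[d_1^{\pm1},\dots,d_{n+1}^{\pm1}]$ and $d_{N+1-a}=d_a$. We view $R$ as a ring of functions on $\Lambda$ by $d_a(\la)=v^{-\la_a}$. Expressions such as $\qn{\la_n-1}$ thus denote elements of $R$. We map $R$ to $\bS$ by $c\mapsto\sum_\la c(\la)1_\la$.

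\begin{lem}\label{lem:int}
Let $c\in R$, and let $P$ be $0$ or $\A$. If $c(\la)\in P$ for all $\la\gg0$, then $c(\la)\in P$ for all $\la\in\Lambda$.
\end{lem}

\begin{proof}
Fix $\la$. The sequence $c_p=c(\la+2pI)$ is a linear combination of finitely many sequences $(v^{kp})_p$. It is therefore killed by $\prod_k(\tau-v^k)$, where $\tau$ is the shift. This polynomial has coefficients in $\A$ and its constant term is a unit. So $c_p$ is an $\A$-linear combination of later terms, and descending induction on $p$ applies.
\end{proof}

\subsection{The module of a pair of flags}
A \emph{module} is a finite-dimensional representation $M=(M_1\to\dots\to M_{N-1})$ of the linear quiver; we put $M_N=0$. Write $\dv M$ for its dimension vector and $|M|$ for its total dimension. Every module is uniquely a direct sum of interval modules $I_{j,k}$, so the set $\M$ of isomorphism classes is independent of the field. Put $S_h=I_{h,h}$.

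Let $M(V,V')_i=V'_i/(V_i\cap V'_i)$, with maps induced by inclusion. A common basis shows that, for $(V,V')\in\Ob_A$,
\[
M(V,V')\cong M_A:=\bigoplus_{j<i}I_{j,i-1}^{\,a_{ij}}.
\]
The map $A\mapsto(M_A,\co A)$ is a bijection $\txi\to\M\times\Lambda$, and we write $A=(M,\la)$. For fixed $M$ we have $(M,\la)\in\Xi$ when $\la\gg0$.

Taking orthogonal complements gives $|V_i/(V_i\cap V'_i)|=|M_{N-i}|$, and so $|V'_i|-|V_i|=|M_i|-|M_{N-i}|$. Equivalently,
\begin{equation}\label{eq:wt}
\ro(M,\la)=\la-\wt M,\qquad\text{where }\wt M=\textstyle\sum_h|M_h|\,\alpha_h .
\end{equation}

For $j\le k$ let $\rk_{jk}M$ be the rank of $M_j\to M_k$. Thus
\begin{equation}\label{eq:rk}
\rk_{jk}M(V,V')=|V'_j/(V'_j\cap V_k)|=\textstyle\sum_{r>k,\,s\le j}a_{rs}.
\end{equation}
Write $E\preceq M$ if $\rk_{jk}E\le\rk_{jk}M$ for all $j\le k$. This is a partial order with finite lower sets. Write $B\sqsubset A$ if $M_B\prec M_A$, $\ro B=\ro A$ and $\co B=\co A$.

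Let $u_M\in\bS$ be the characteristic function of the pairs with $M(V,V')\cong M$. Put
\[
\bV=\sum_{M\in\M}u_MR\ \subset\ \bS .
\]
By Lemma~\ref{lem:int}, the $u_M$ form a basis of $\bV$ as a right $R$-module, and coefficients are determined by their values at $\la\gg0$. By \eqref{eq:wt}, $c(\la)\,u_M=u_M\,c(\la-\wt M)$ for $c\in R$. Hence $R\bV\subseteq\bV$.

\subsection{The triangle inequality}

\begin{lem}\label{lem:key}
Let $V,V''\in X_d$ and $M=M(V,V'')$. For every $V'\in X_d$ we have, componentwise,
\[
\dv M\le\dv M(V,V')+\dv M(V',V'').
\]
The flags $V'$ for which equality holds are in bijection with the submodules $L\subseteq M$, in such a way that $M(V,V')\cong L$ and $M(V',V'')\cong M/L$. This holds over $\Fq$ and over $\overline{\mathbb F}_q$.
\end{lem}

\begin{proof}
Put $K_i=V_i\cap V''_i$ and $U_i=V'_i\cap V''_i$. Then
\[
|V''_i/K_i|\le|V''_i/U_i|+|U_i/(U_i\cap V_i)|\le|V''_i/U_i|+|V'_i/(V'_i\cap V_i)| .
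\]
This is the inequality. Equality holds exactly when, for all $i$,
\begin{equation}\label{eq:between}
K_i\subseteq U_i\quad\text{and}\quad V'_i=U_i+(V_i\cap V'_i).
\end{equation}
In that case $L=(U_i/K_i)_i$ is a submodule, $M/L=M(V',V'')$, and the natural map $L\to M(V,V')$ is an isomorphism.

Conversely, a submodule $L$ is a chain $U_0\subseteq\dots\subseteq U_N$ with $K_i\subseteq U_i\subseteq V''_i$. Since $U_i\subseteq V''_i\subseteq U_{N-i}^\perp$, the modular law allows us to define
\[
W_i=U_i+(V_i\cap U_{N-i}^\perp)=(U_i+V_i)\cap U_{N-i}^\perp .
\]
The $W_i$ increase with $i$. The orthogonal complement of the second expression is the first expression for $W_{N-i}$, so $W\in X_d$. Moreover $W_i\cap V''_i=U_i+(K_i\cap U_{N-i}^\perp)=U_i$. Thus $W$ satisfies \eqref{eq:between} and gives $L$.

Suppose $V'$ also satisfies \eqref{eq:between} and gives $L$. Then $V'_i\subseteq U_{N-i}^\perp$, because $U_{N-i}\subseteq V'_{N-i}$. So $V'_i\subseteq W_i$ for all $i$, and taking orthogonal complements gives $V'=W$.
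\end{proof}

Induction on $s$, together with \eqref{eq:wt}, gives the following.

\begin{cor}\label{cor:hall}
Let $\nu=\dv M^1+\dots+\dv M^s$ and $(E,\la)\in\Xi$. The product $u_{M^1}\cdots u_{M^s}$ vanishes at $(E,\la)$ unless $\nu-\dv E$ is nonnegative and symmetric under $h\leftrightarrow N-h$. If $\dv E=\nu$, its value is the number of filtrations $0=E^0\subseteq\dots\subseteq E^s=E$ with $E^k/E^{k-1}\cong M^k$.
\end{cor}

\section{Structure of the algebra $\bV$}\label{sec:struct}

In this section we show that $\bV$ is a subalgebra of $\bS$ and construct its monomial basis.

\subsection{Chevalley generators}
Put $[M]=\sum_\la[M,\la]\in\bS$ and $u_h=u_{S_h}$.

We have $M(V,V')\cong S_h^r$ exactly when $V'_h$ contains $V_h$ with codimension $r$ and $V'_i=V_i$ for $i\ne h,N-h$. Given $V$, such a flag $V'$ amounts to an $r$-dimensional subspace of $V_{h+1}/V_h$. This subspace must be isotropic if $h=n$, and is arbitrary otherwise. So the orbits $(S_h^r,\la)$ are closed, and the dimensions of these Grassmannians give
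\begin{equation}\label{eq:grass}
\ell(S_h^r,\la)=r\la_{h+1}+\delta_{hn}\tbinom r2 .
\end{equation}
Define $\E_h=[S_h]=u_hd_{h+1}$ for $1\le h<N$, and $\F_i=\E_{N-i}$ for $1\le i\le n$.

Since $h\ne N-h$, Corollary~\ref{cor:hall} gives $u_h^r=v^{\binom r2}\qn r!\,u_{S_h^r}$. Also $d_{h+1}u_h=v^{-1-\delta_{hn}}u_hd_{h+1}$. Hence
\begin{equation}\label{eq:div}
\E_h^{(r)}:=\E_h^r/\qn r!=[S_h^r].
\end{equation}

\begin{lem}\label{lem:step}
We have $u_h\bV\subseteq\bV$.
\end{lem}

\begin{proof}
Let $(V,V'')\in\Ob_C$. Filter $V_{h+1}/V_h$ by the subspaces $F_j=(V_h+V_{h+1}\cap V''_j)/V_h$, of dimension $\sum_{s\le j}c_{h+1,s}$. Let $V'$ be given by a line in $F_j$ not contained in $F_{j-1}$. Then $|V'_h\cap V''_s|-|V_h\cap V''_s|$ is $1$ for $s\ge j$ and $0$ for $s<j$. So $(V',V'')$ has the matrix $C+E^\theta_{hj}-E^\theta_{h+1,j}$. If $z_j$ is the number of admissible lines in $F_j$, then for $\phi\in\bS$,
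\begin{equation}\label{eq:step}
(u_h\phi)(C)=\sum_{j}(z_j-z_{j-1})\,\phi(C+E^\theta_{hj}-E^\theta_{h+1,j}).
\end{equation}

For $h\ne n$ every line is admissible. For $h=n$ we have $F_j^\perp=F_{N-j}$. If $j\le n$, then $F_j$ is isotropic and again every line is admissible. If $j>n$, then $F_j/F_j^\perp$ is nondegenerate of odd dimension $m$, and so has $q^{m-1}$ isotropic vectors. Then $F_j$ has $q^{|F_j|-1}$ of them. Therefore
\[
z_j=\frac{q^{|F_j|-1}-1}{q-1}\ \text{ if }h=n<j,\qquad z_j=\frac{q^{|F_j|}-1}{q-1}\ \text{ otherwise}.
\]

Now take $\phi=u_M$ and $C=(E,\la)$. The $j$th term contributes only if the off-diagonal part of $C+E^\theta_{hj}-E^\theta_{h+1,j}$ is that of $M$. This condition does not involve $\la$, and it holds for at most one $E$. For fixed $E$, the dimension $|F_j|$ is a constant if $j\le h$, and is $\la_{h+1}$ plus a constant if $j>h$. So each $z_j$ lies in $R$.
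\end{proof}

\subsection{A monomial basis}
Let $M\ne0$. Take $h$ minimal such that $M_h\to M_{h+1}$ is not injective. Then take $j\le h$ minimal such that
\[
L=\ker(M_h\to M_{h+1})\cap\im(M_j\to M_h)\ne0 .
\]
This is a submodule $L\cong S_h^r$. Put $M'=M/L$, and define $m_M=\E_h^{(r)}m_{M'}$ and $m_0=1$. Passing to $M'$ replaces the $r$ summands $I_{j,h}$ by $I_{j,h-1}$, or deletes them if $j=h$. So for $M=M_A$,
\begin{equation}\label{eq:mono}
m_M=\prod_{j<i}\E_{i-1}^{(a_{ij})}\E_{i-2}^{(a_{ij})}\cdots\E_j^{(a_{ij})},
\end{equation}
with the pairs $(i,j)$ in lexicographic order.

\begin{prop}\label{prop:mono}
For every $M$, the element $[M]$ is $u_M$ times a unit of $R$, and
\[
m_M\in[M]+\sum_{E\prec M}[E]R .
\]
\end{prop}

\begin{proof}
Consider triples of flags with $M(V,V')\cong S_h^r$ and $E':=M(V',V'')\preceq M'$. Put $E=M(V,V'')$. We claim:
\begin{enumerate}
\item[(i)] $E\preceq M$;
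\item[(ii)] a pair $(V,V'')$ with $E\cong M$ extends to exactly one such triple, and then $E'\cong M'$.
\end{enumerate}

For $k\ne h$ we have $V'_k\subseteq V_k$, so \eqref{eq:rk} gives $\rk_{ik}E\le\rk_{ik}E'\le\rk_{ik}M'\le\rk_{ik}M$. For $k=h$, the triangle inequality and the choice of $h$ give $\rk_{ih}E\le|E_i|\le|M_i|=\rk_{ih}M$. This proves (i).

If $E\cong M$, the triangle inequality is an equality. By Lemma~\ref{lem:key}, the possible $V'$ correspond to the submodules $L'\cong S_h^r$ with $M/L'\preceq M'$. The condition $\rk_{jh}(M/L')\le\rk_{jh}M-r$ forces $L'\subseteq\im(M_j\to M_h)$. Hence $L'=L$, which proves (ii).

Next let $A=(M,\la)\in\Xi$, $A'=(M',\la)$ and $B=(S_h^r,\ro A')$. Work over $\overline{\mathbb F}_q$ and fix $V$ of type $\ro A$. The pairs $(V',V'')$ with $(V,V')\in\Ob_B$ and $(V',V'')\in\Ob_{A'}$ form a variety of dimension $\ell(B)+\ell(A')$. It is irreducible, because parabolic subgroups of $SO(D)$ are connected. By (i) and the semicontinuity of ranks, the locus where $E\cong M$ is open. By (ii) it maps bijectively onto $\{V''\mid(V,V'')\in\Ob_A\}$. Therefore
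\begin{equation}\label{eq:add}
\ell(A)=\ell(B)+\ell(A').
\end{equation}
By \eqref{eq:grass} and induction on $|M|$, the function $\ell(M,\la)$ is affine in $\la$ with integer coefficients. This is the first assertion.

By Lemma~\ref{lem:step}, $[S_h^r][E']$ lies in $\bV$. By (i), (ii) and \eqref{eq:add}, modulo $\sum_{E\prec M}[E]R$ it equals $[M]$ for $E'=M'$ and $0$ for $E'\prec M'$. The second assertion follows by induction.
\end{proof}

\begin{cor}\label{cor:alg}
The space $\bV$ is the subalgebra of $\bS$ generated by $R$ and the $\E_h$. The words of length at most $k$ in the $\E_h$ span the free $R$-module $\bV_{\le k}=\bigoplus_{|M|\le k}[M]R$.
\end{cor}

\begin{proof}
These words lie in $\bV_{\le k}$ by Lemma~\ref{lem:step} and Corollary~\ref{cor:hall}. They span it by Proposition~\ref{prop:mono}.
\end{proof}

\section{The coideal algebra $\U^\jmath$ and the stabilization algebra $\K^\jmath$}\label{sec:K}

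In this section we identify $\bV$ with $\U^\jmath$, and then obtain $\K^\jmath$ by specializing $\la$.

\subsection{Definition of $\U^\jmath$}
For $h\ne k$ put
\[
\sigma_{hk}=\begin{cases}e_he_k-e_ke_h,&|h-k|>1,\\ e_h^2e_k-\qn2e_he_ke_h+e_ke_h^2,&|h-k|=1.\end{cases}
\]
The $\Qv$-algebra $\U^\jmath$ is generated by $R$ and $e_1,\dots,e_{N-1}$, subject to $c(\la)\,e_h=e_h\,c(\la-\alpha_h)$ for $c\in R$ and to
\begin{equation}\label{eq:rel}
\begin{aligned}
\sigma_{hk}&=0&&(h+k\ne N),\\
\sigma_{i,N-i}&=\qn{\la_{i+1}-\la_i}&&(i<n),\\
\sigma_{n,n+1}&=-\qn2\,e_n\qc{\la_n-\la_{n+1}-1},\\
\sigma_{n+1,n}&=-\qn2\,e_{n+1}\qc{\la_n-\la_{n+1}+2}.
\end{aligned}
\end{equation}
With $f_i=e_{N-i}$, this is the algebra of \cite[\S\S4.3--4.4]{BKLW}. It is graded by $\wt e_h=\alpha_h$.

The modified algebra is $\dot\U^\jmath=\bigoplus_{\la\in\Lambda}\U^\jmath D_\la$, where $\U^\jmath D_\la=\U^\jmath\otimes_R\Qv$ and $R$ acts on $\Qv$ by evaluation at $\la$. For homogeneous $y$ the product is $xD_\mu\cdot yD_\la=\delta_{\mu,\la-\wt y}\,xyD_\la$.

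\subsection{Relations in $\bV$}

\begin{prop}\label{prop:rel}
The elements $\E_h$ satisfy \eqref{eq:rel}.
\end{prop}

\begin{proof}
We have $\E_h\E_k=v^{(\alpha_k)_{h+1}}u_hu_kd_{h+1}d_{k+1}$ and
\[
(\alpha_k)_{h+1}-(\alpha_h)_{k+1}=\delta_{k,h+1}-\delta_{h,k+1}.
\]
So, up to a unit of $R$ on the right, $\sigma_{hk}$ evaluates to
\[
\begin{cases}
u_hu_k-u_ku_h,&|h-k|>1,\\
q\,u_h^2u_k-(q+1)u_hu_ku_h+u_ku_h^2,&k=h+1,\\
u_h^2u_k-(q+1)u_hu_ku_h+q\,u_ku_h^2,&k=h-1.
\end{cases}
\]
Let $\nu$ be the dimension vector of these words. In the first case the only module of dimension vector $\nu$ is $S_h\oplus S_k$, and each word has value $1$ on it. In the other cases there are two such modules. On the semisimple one, each of the three words counts $q+1$ composition series. On the other, the counts are $(0,1,q+1)$ if $k=h+1$ and $(q+1,1,0)$ if $k=h-1$. Thus $\sigma_{hk}$ vanishes on all modules of dimension vector $\nu$.

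By Corollary~\ref{cor:hall}, any other module $E$ that occurs has $\nu-\dv E$ nonzero, nonnegative and symmetric. This is impossible unless $h+k=N$. If $h+k=N$, it forces $E=0$ for the commutator and $E=S_h$ for the cubic expression. So $\sigma_{hk}$ is $0$, $c$ or $\E_hc$ respectively, for some $c\in R$.

To find $c$, take $\la\gg0$ and act on the constant function $\chi_\la$ on flags of type $\la$. Counting all admissible lines gives
\[
\E_h\chi_\la=\qn{\la_{h+1}+1}\chi_{\la-\alpha_h}.
\]
The three remaining relations become the identities
\begin{gather*}
\qn{a+1}\qn b-\qn a\qn{b+1}=\qn{b-a},\\
\qn{a+1}\qn{b-1}-\qn2\qn a\qn{b+1}+\qn{a-1}\qn{b+3}=-\qn2\qc{a-b-1}.
\end{gather*}
The first is used at $(a,b)=(\la_i,\la_{i+1})$, and the second at $(\la_n,\la_{n+1})$ and at $(\la_n+1,\la_{n+1}-2)$. Both follow from $(v-v^{-1})^2\qn x\qn y=\qc{x+y}-\qc{x-y}$.
\end{proof}

\subsection{The isomorphism}
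Let $\mathfrak f$ be the graded algebra on $e_1,\dots,e_{N-1}$ with relations $\sigma_{hk}=0$ for all $h\ne k$. The PBW theorem \cite[4.21, 8.24]{Ja} says that $\dim\mathfrak f_k$ is the number of multisets of positive roots of $A_{N-1}$ of total height $k$. This is the number of $M\in\M$ with $|M|=k$.

\begin{thm}\label{thm:UV}
The map $\U^\jmath\to\bV$ which is the identity on $R$ and sends $e_h$ to $\E_h$ is an isomorphism.
\end{thm}

\begin{proof}
Let $\U_{\le k}$ be the right $R$-span of the words of length at most $k$. The right-hand sides in \eqref{eq:rel} are shorter than the left-hand sides, so $\U_{\le k}/\U_{\le k-1}$ is a quotient of $\mathfrak f_k\otimes R$. Hence $\U_{\le k}$ is generated by $\kappa=\#\{M\in\M:|M|\le k\}$ elements. By Corollary~\ref{cor:alg} we obtain surjections $R^\kappa\to\U_{\le k}\to\bV_{\le k}\cong R^\kappa$. A surjective endomorphism of $R^\kappa$ is bijective, so the second map is bijective.
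\end{proof}

\subsection{Stabilization}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(a)] For $A_1,\dots,A_s\in\txi$ there are Laurent polynomials $G_Z\in\Qv[v',v'^{-1}]$, zero for all but finitely many $Z\in\txi$, such that in $\bS$
\[
[A_1+2pI]\cdots[A_s+2pI]=\sum_ZG_Z(v,v^{-2p})\,[Z+2pI]\qquad(p\gg0).
\]
The values $G_Z(v,1)$ lie in $\A$. The rule $[A_1]\cdots[A_s]=\sum_ZG_Z(v,1)[Z]$ makes the free $\A$-module $\K^\jmath$ on the symbols $[A]$, $A\in\txi$, an associative algebra.
\item[(b)] There is an isomorphism $\dot\U^\jmath\to\Qv\otimes\K^\jmath$ with
\[
D_\la\mapsto[\la],\qquad e_h^{(r)}D_\la\mapsto[\la-rE^\theta_{hh}+rE^\theta_{h+1,h}].
\]
\item[(c)] For $A=(M,\la)$, the monomial $m_A=m_MD_\la$ lies in $[A]+\sum_{B\sqsubset A}\A[B]$. The $m_A$ form an $\A$-basis of $\K^\jmath$.
\item[(d)] The map $\phi_d:\K^\jmath\to\bS^\jmath_d$ sending $[A]$ to $[A]$ for $A\in\Xi_d$, and to $0$ otherwise, is a surjective homomorphism.
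\end{enumerate}
\end{thm}

\begin{proof}
Identify $\U^\jmath$ with $\bV$. Then $\dot\U^\jmath$ has the basis $[A]=[M]D_\la$, indexed by $A=(M,\la)\in\txi$.

Let $A_k=(M^k,\la^k)$ and $\la=\la^s$. We may assume $\co A_k=\ro A_{k+1}$ for all $k$, since otherwise all the products vanish. By Corollary~\ref{cor:alg} there is a finite expansion
\[
[M^1]\cdots[M^s]=\sum_E[E]\gamma_E,\qquad\gamma_E\in R .
\]
Multiplying by $1_\mu$ for $\mu\gg0$ shows that $\gamma_E(\mu)$ is a structure constant of a Schur algebra, and so lies in $\A$. By Lemma~\ref{lem:int}, $\gamma_E(\la)\in\A$.

Multiplying instead by $1_{\la+2pI}$ gives the formula in (a), with $Z=(E,\la)$ and $G_Z(v,v^{-2p})=\gamma_E(\la+2pI)$. In particular $G_Z(v,1)=\gamma_E(\la)$. Multiplying by $D_\la$ shows that these are the structure constants of $\dot\U^\jmath$ in the basis $[A]$. This proves (a) and, with \eqref{eq:div}, also (b).

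The element $m_A$ is a product of basis elements, so it lies in $\K^\jmath$, and (c) follows from Proposition~\ref{prop:mono}. Finally, $\phi_d$ is the $d$th component of the homomorphism $xD_\la\mapsto x1_\la$ from $\dot\U^\jmath$ to $\bS$.
\end{proof}

\begin{rem}
The $G_Z$ are in fact polynomials in $v'$. Let $R^+$ be the span of the monomials in the $d_a^{\pm1}$ of total degree at least $0$. By \eqref{eq:grass} and \eqref{eq:add}, $[M]$ is $u_M$ times a monomial of degree $|M|$. In \eqref{eq:step}, the terms with $j\le h$ have $|E|=|M|+1$ and constant $z_j$. Those with $j>h$ have $|E|=|M|-1$ and $z_j\in\Qv+\Qv d_{h+1}^{-2}$. So $\bigoplus_M[M]R^+$ is stable under the $\E_h$. By Proposition~\ref{prop:mono} it is a subalgebra, whence $\gamma_E\in R^+$.
\end{rem}

\subsection{A canonical basis}
The bar involution of $\bS$ fixes the $\E_h$ and inverts the $d_a$. It therefore preserves $\bV$, and induces an involution of $\dot\U^\jmath$ fixing all $D_\la$ and $e_hD_\la$. Expand $\overline{[M]}$ in the basis $[E]$ and evaluate the coefficients at $\la+2pI$, as above. This shows that the bar involutions of the Schur algebras stabilize, and that their limit is this involution.

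\begin{thm}\label{thm:CB}
The algebra $\K^\jmath$ is bar-stable, and has a unique basis of bar-invariant elements $\{A\}\in[A]+\sum_{B\sqsubset A}v^{-1}\Z[v^{-1}][B]$. The map $\phi_d$ sends $\{A\}$ to $\{A\}_d$ for $A\in\Xi_d$, and to $0$ otherwise.
\end{thm}

\begin{proof}
The $m_A$ are bar-invariant, so Theorem~\ref{thm:main}(c) gives $\overline{[A]}\in[A]+\sum_{B\sqsubset A}\A[B]$. For a unitriangular involution on a poset with finite lower sets, such a basis exists and is unique by \cite[24.2.1]{Lu93}.

The map $\phi_d$ commutes with the involutions. So $\phi_d\{A\}$ differs from its asserted value by a bar-invariant element whose standard coordinates lie in $v^{-1}\Z[v^{-1}]$. Such an element is zero, as one sees from a maximal nonzero coordinate.
\end{proof}

\section{The algebras $\U^\imath$ and $\K^\imath$}\label{sec:i}

In this section we restrict to flags in which $V_n$ is maximal isotropic. The effect on modules is to contract the middle arrow of the quiver.

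\subsection{The setup}
Put $\Lambda^\imath=\{\la\in\Lambda\mid\la_{n+1}=1\}$ and $\ve=\sum_{\la\in\Lambda^\imath}1_\la$. The second Schur algebra is $\bS^\imath_d=\ve\bS^\jmath_d\ve$. Let $R^\imath=\Qv[d_1^{\pm1},\dots,d_n^{\pm1}]$. Lemma~\ref{lem:int} holds for $R^\imath$ and $\Lambda^\imath$, by the same proof with $\breve I=I-E_{n+1,n+1}$ in place of $I$.

Let $\M^\imath$ consist of the modules for which $M_n\to M_{n+1}$ is bijective. These are the representations of the linear quiver $A_{2n-1}$, and their total dimension as such is $\|M\|=|M|-|M_{n+1}|$. The set ${}^\imath\txi=\M^\imath\times\Lambda^\imath$ consists of the matrices whose middle row and column vanish except for a central entry $1$.

The modules with $|M_n|=|M_{n+1}|$ span a subalgebra $\bV_0\subset\bV$, namely the centralizer of $d_{n+1}$. It commutes with $\ve$, so $x\mapsto x\ve$ is a homomorphism on $\bV_0$. If such a module $M$ is not in $\M^\imath$, then $(M,\la)$ has a negative central entry for $\la\in\Lambda^\imath$, and so $[M]\ve=0$. The image is therefore the algebra
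\[
\bV^\imath=\bigoplus_{M\in\M^\imath}[M]\ve R^\imath ,
\]
which is free over $R^\imath$.

Put $T=I_{n,n+1}$. By Proposition~\ref{prop:mono}, $\F_n\E_n\ve=m_T\ve=([T]+c)\ve$ for some $c\in R^\imath$. Evaluating at a pair $(V,V)$ counts hyperplanes in $V_n/V_{n-1}$ and gives $c=v^{-1}\qn{\la_n}$. We set
\begin{equation}\label{eq:t}
\bt=(\F_n\E_n-\qn{\la_n-1})\ve=([T]+v^{-\la_n})\ve .
\end{equation}

\subsection{The isomorphism}
The algebra $\U^\imath$ is generated by $R^\imath$, the $e_h$ with $h\ne n,n+1$, and an element $t$. These $e_h$ satisfy the same relations with each other and with $R^\imath$ as in $\U^\jmath$. The element $t$ commutes with $R^\imath$ and with $e_i,f_i$ for $i<n-1$. For $x=e_{n-1}$ and $x=f_{n-1}$ one imposes
\begin{equation}\label{eq:irel}
x^2t-\qn2xtx+tx^2=0,\qquad t^2x-\qn2txt+xt^2=x .
\end{equation}
The modified algebra $\dot\U^\imath$ is defined as before, with $\la\in\Lambda^\imath$.

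\begin{thm}\label{thm:UVi}
There is an $R^\imath$-linear algebra isomorphism $\U^\imath\to\bV^\imath$ with $e_h\mapsto\E_h\ve$ and $t\mapsto\bt$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:rel}, the only relations to check are \eqref{eq:irel}. Write $e=\E_n$, $f=\F_n$, $y=fe$ and $x=\E_{n-1}$. We compute after multiplying on the right by $1_\la$, with $\la\in\Lambda^\imath$ and $a=\la_n$. The element $x$ commutes with $f$ and raises $\la_n$ by one. The first relation thus reduces to $\sigma_{n-1,n}=0$ and $\qn{a-1}+\qn{a+1}=\qn2\qn a$.

If $\mu_{n+1}=3$, then $f^21_\mu=0$, and the last relation of \eqref{eq:rel} reads
\[
fef1_\mu=\big(f^2e/\qn2+\qc{\mu_n-1}f\big)1_\mu .
\]
Apply this to $y^2x=fef\cdot ex$, to $yxy=fef\cdot xe$ and to $xy^2=x\cdot fef\cdot e$. The terms containing $f^2$ cancel because $\sigma_{n,n-1}=0$, which leaves
\[
y^2x-\qn2yxy+xy^2=\qc{a-1}yx-\qc a\,xy .
\]
Replacing $y$ by $\bt$ subtracts $\qn a$ on the left of $x$ and $\qn{a-1}$ on its right. This adds
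\[
(\qn{a-2}-\qn a)\,yx+(\qn{a+1}-\qn{a-1})\,xy+(\qn a^2-\qn{a+1}\qn{a-1})\,x ,
\]
and the total is $x$, as required.

This computation is valid in $\dot\U^\jmath$ modulo the ideal generated by the $D_\mu$ with $\mu_{n+1}<0$. The presentation \eqref{eq:rel} has an anti-automorphism which fixes $R$ and exchanges $e_i$ with $f_i$. It preserves this ideal and fixes $f_ne_n$, so it gives \eqref{eq:irel} for $f_{n-1}$.

We next show that the words of length at most $k$ in the generators span $\bigoplus_{\|M\|\le k}[M]\ve R^\imath$. They lie in this module by Corollary~\ref{cor:hall} and \eqref{eq:t}. Conversely, for $M\in\M^\imath$ the elements $\E_n$ and $\F_n$ occur in \eqref{eq:mono} only through products $\F_n^{(r)}\E_n^{(r)}$. By Corollary~\ref{cor:hall}, $\F_n^{(r)}\E_n^{(r)}\ve$ is an $R^\imath$-combination of the $[T^s]\ve$ with $s\le r$. By the same corollary, $\bt^s$ is a unit multiple of $[T^s]\ve$ plus terms with smaller $s$. So $\F_n^{(r)}\E_n^{(r)}\ve$ is a polynomial in $\bt$ of degree at most $r$. Hence $m_M\ve$ is a combination of words of length at most $\|M\|$, and Proposition~\ref{prop:mono} gives the claim.

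Modulo shorter words, the generators $e_1,\dots,e_{n-1},t,e_{n+2},\dots,e_{N-1}$ satisfy the Serre relations of type $A_{2n-1}$. The count in the proof of Theorem~\ref{thm:UV} now applies.
\end{proof}

\subsection{Stabilization}

\begin{thm}\label{thm:maini}
Theorems~\ref{thm:main} and~\ref{thm:CB} hold for the Schur algebras $\bS^\imath_d$, with ${}^\imath\txi$ and $\breve I$ in place of $\txi$ and $I$. The resulting algebra $\K^\imath$ satisfies $\dot\U^\imath\cong\Qv\otimes\K^\imath$, where
\[
tD_\la\mapsto[\la-E^\theta_{nn}+E^\theta_{n,n+2}]+v^{-\la_n}[\la].
\]
Moreover, $\K^\imath$ is a quotient of the subalgebra of $\K^\jmath$ spanned by the $[A]$ with $\ro A,\co A\in\Lambda^\imath$. The quotient map preserves $[A]$, $m_A$ and $\{A\}$ for $A\in{}^\imath\txi$, and kills $[A]$ and $\{A\}$ otherwise.
\end{thm}

\begin{proof}
The earlier proofs used that $\bV$ is a bar-stable algebra, that it is free over $R$ on the $[M]$, and that it has bar-invariant unitriangular monomials. The algebra $\bV^\imath$ inherits these properties over $R^\imath$, with monomials $m_M\ve$. So the same proofs apply, using Theorem~\ref{thm:UVi} and \eqref{eq:t}.

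The quotient map is induced by $\bV_0\to\bV^\imath$. It acts on $[A]$ and $m_A$ as stated, and it commutes with the bar involutions. The last paragraph of the proof of Theorem~\ref{thm:CB} then gives its effect on $\{A\}$.
\end{proof}

\section{The geometric duality}\label{sec:dual}

In this section we read off the Schur duality from the same count of lines.

Let $Y$ be the set of complete isotropic flags. Let $\mathbf H$ and $\mathbf T_d$ be the spaces of invariant functions on $Y\times Y$ and $X_d\times Y$, taken over $\Qv$. Then $\mathbf H$ is the semisimple Hecke algebra of type $B_d$, and it is standard that $\Qv\otimes\bS^\jmath_d=\operatorname{End}_{\mathbf H}(\mathbf T_d)$ \cite{LW}. The maps $\phi_d$ are surjective. Hence $(\dot\U^\jmath,\mathbf H)$ acts on $\mathbf T_d$, and $(\dot\U^\imath,\mathbf H)$ on $\ve\mathbf T_d$, with the double centralizer property. It remains to identify these modules with tensor spaces.

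Put $p^*=D+1-p$. The orbits on $X_d\times Y$ are indexed by words $r=(r_1,\dots,r_D)$ in $1,\dots,N$ with $r_p+r_{p^*}=N+1$. Normalize their characteristic functions by $[r]=v^{-\ell(r)}e_r$, where
\[
2\ell(r)=\#\{c<c'\mid r_c\ge r_{c'}\}-\#\{c\le d\mid r_c>n\}.
\]
Let $\mathbb V$ be the natural representation of quantum $\mathfrak{gl}(N)$, with basis $w_1,\dots,w_N$. Put $\tilde K_h=K_hK_{h+1}^{-1}$, and use the coproduct $\Delta E_h=1\otimes E_h+E_h\otimes\tilde K_h$, $\Delta F_h=F_h\otimes1+\tilde K_h^{-1}\otimes F_h$. Identify $[r]$ with $w_{r_1}\otimes\dots\otimes w_{r_d}\in\mathbb V^{\otimes d}$.

\begin{prop}
On $\mathbf T_d=\mathbb V^{\otimes d}$ we have $d_{n+1}=v^{-1}K_{n+1}^{-2}$ and, for $1\le i\le n$,
\[
d_i=K_i^{-1}K_{N+1-i}^{-1},\qquad \E_i=F_i+\tilde K_i^{-1}E_{N-i},\qquad \F_i=F_{N-i}+E_i\tilde K_{N-i}^{-1}.
\]
On $\ve\mathbf T_d$ we have $\bt=F+v^{-1}E\tilde K^{-1}+\tilde K^{-1}$, where $E,F,\tilde K$ are the generators of quantum $\mathfrak{gl}(2n)$ for the letters $n,n+2$.
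\end{prop}

\begin{proof}
The formulas for the $d_a$ are clear. For $p\ne d+1$ with $r_p=h$, let $r^p$ be obtained by raising $r_p$ and lowering $r_{p^*}$ by one. Let $b_p(k)$ be the number of $c<p$ with $c\ne p^*$ and $r_c=k$. Formula \eqref{eq:step} holds with a complete flag in place of $V''$, by the same proof, and gives $u_he_r=\sum_pq^{b_p(h+1)}e_{r^p}$. From the definition,
\[
\ell(r^p)-\ell(r)=\#\{c>p\mid r_c=h+1\}-b_p(h).
\]
Therefore
\[
\E_h[r]=\sum_{p\ne d+1,\ r_p=h}v^{b_p(h+1)-b_p(h)}[r^p].
\]
The terms with $p\le d$ give $F_h$, and the others give the second summand.

Apply this formula twice to compute $\F_n\E_n[r]$ for $[r]\in\ve\mathbf T_d$. Raising the same position $p$ twice has coefficient $v^{b_p(n+2)-b_p(n)}$, and these terms give $F+v^{-1}E\tilde K^{-1}$. Raising $p$ and then $p^*$ returns $[r]$. Let $a$ be the number of letters $n$ in $r$, and $x$ the number among the first $d$ positions. The coefficient of $[r]$ is
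\[
\sum_{k=1}^xv^{a-2k}+\sum_{k=x+1}^av^{a-2k+2}=\qn{a-1}+v^{a-2x}.
\]
Since $\tilde K^{-1}[r]=v^{a-2x}[r]$, the formula for $\bt$ follows from \eqref{eq:t}.
\end{proof}

Finally, Iwahori's formulas give $[r]T_j=v[rs_j]$ if $r_j<r_{j+1}$, and $[r]T_j=v^2[r]$ if $r_j=r_{j+1}$. The quadratic relation determines the remaining case. Here $s_j$ exchanges $r_j$ and $r_{j+1}$ for $j<d$, and $s_d$ replaces $r_d$ by $N+1-r_d$. These are the actions in the duality of \cite{BW}, in the conventions of \cite{DW1,DW2}.

\end{document}
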